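\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cY{\mathcal{Y}}
\def\PO{\mathrm{PO}}
\def\vol{\mathrm{vol}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[Volume preserving actions on the closed ball]
{Differentiable rigidity of volume preserving actions on the closed ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rigidity of group actions, Kleinian groups, expanding actions}
\subjclass{37C85, 30F40, 57S30}

\begin{document}

\begin{abstract}
We prove a global rigidity theorem for groups of diffeomorphisms of the
closed ball which preserve the hyperbolic volume of the Klein model.
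In dimension three, such a group is smoothly conjugate to a cocompact
Kleinian group if it acts properly on the interior and is expanding along
the boundary. In higher dimensions, we obtain the same conclusion under a
nondegeneracy condition on the Jacobians. We assume neither a pinching
condition nor an invariant rigid geometric structure.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Rigidity of actions at infinity}
In \cite{Gh2}, Ghys classified the volume preserving locally free actions
of the affine group on closed three-dimensional manifolds. Later he proved
the following theorem for $r\ge3$. Asaoka obtained the case $r=2$ from his
study of regular projectively Anosov flows.

\begin{theo}[\cite{Gh,As}]
Let $r\ge 2$. A $C^r$ action of a closed surface group on the circle which
is topologically conjugate to a cocompact Fuchsian action is $C^r$
conjugate to a Fuchsian action.
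\end{theo}

One would like to have such a theorem for actions on higher dimensional
spheres. The new difficulty is that a diffeomorphism can contract
different directions at unrelated rates, and topology gives no evident
bound on their ratio. Local rigidity is known for boundary actions of
cocompact lattices of higher rank \cite{Ka,KS}. For results in rank one,
see \cite{Yu,As2}.

The classical global theorems start from a structure which already
controls the derivatives. Tukia \cite{Tu} assumes uniform
quasiconformality. Benoist, Foulon, and Labourie \cite{BFL} assume a
contact Anosov flow with a smooth splitting. For actions on a ball, a
theorem of Benz\'ecri \cite{Be} says that a divisible convex domain with
$C^2$ boundary is an ellipsoid, and Wong and Rosay \cite{Wo,Ro} proved a
holomorphic counterpart. There the maps are projective or holomorphic from
the outset. Kloeckner \cite{Kl} classified the smooth extensions to the
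closed ball of the action of the whole isometry group of the hyperbolic
space. Recently, Cannon's conjecture and Katok's entropy conjecture were
settled in \cite{O1,O2}. The former gives a conjugacy which is only
topological, and the latter concerns Riemannian metrics. We use neither.

The purpose of this paper is to show that an invariant volume form on the
ball can replace these structures.

\subsection{Groups preserving the hyperbolic volume}
Let $n\ge2$. We denote the closed unit ball of $\RR^{n+1}$ by $B$, its
interior by $X$, and its boundary by $S$. Put
\[
 \rho(q)=1-|q|^2,\qquad m=\frac n2+1,\qquad \vol=\rho^{-m}\,dq .
\]
This is the hyperbolic volume in the Klein model. It is preserved by the
projective action of $\PO(1,n+1)$ on $B$, and also by an
infinite-dimensional group of other diffeomorphisms of $B$.

We call a group $\Gamma$ of $C^\infty$ diffeomorphisms of $B$
{\it admissible} if
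\begin{itemize}
\item it preserves $\vol$,
\item it acts properly discontinuously on $X$, and
\item it is {\it expanding}: for any $z\in S$, some $\gamma\in\Gamma$
 satisfies $\|(D_z\gamma)^{-1}\|<1$.
\end{itemize}
The last condition is the one used by Sullivan \cite{Su2}. Any cocompact
lattice of $\PO(1,n+1)$ is admissible. In dimension three, there are no
other examples.

\begin{theo}\label{thm:A}
Any admissible group of diffeomorphisms of the three-dimensional ball is
conjugate to a cocompact lattice of $\PO(1,3)$ by a $C^\infty$
diffeomorphism of the closed ball.
\end{theo}

Mostow's rigidity theorem turns this into an analogue of Ghys's theorem.

\begin{coro}
Consider a $C^\infty$ action of a cocompact lattice of $\PO(1,3)$ on the
closed ball which is expanding and preserves $\vol$. If it is
topologically conjugate to the standard action, then it is $C^\infty$
conjugate to the standard action.
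\end{coro}

We say $\Gamma$ is {\it nondegenerate} if
\[
 \sup\left\{d_z(\log|\det D\gamma|)(v)\;\middle|\;
 \gamma\in\Gamma,\ \|D_z\gamma\|\le1\right\}=+\infty
\]
for any $z\in S$ and any non-zero $v\in T_zS$. Cocompact lattices have
this property.

\begin{theo}\label{thm:B}
For any $n\ge2$, a nondegenerate admissible group is conjugate to a
cocompact lattice of $\PO(1,n+1)$ by a $C^\infty$ diffeomorphism of the
closed ball.
\end{theo}

This can be regarded as a nonlinear version of Benz\'ecri's theorem.
Nothing is assumed about $\Gamma$ as an abstract group. The exponent $m$
is essential. No nondegenerate example exists for a smaller exponent
(Remark \ref{rem:m}). For the exponent $m+\frac12$ and odd $n$, complex
hyperbolic lattices are examples.

We do not solve the problem for actions given only on the sphere. Unlike
\cite{As}, we assume expansion, and we do not know whether nondegeneracy
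can be dropped when $n\ge3$.

The main step is to prove that $\Gamma$ is uniformly quasiconformal on
$S$. In Section \ref{sec:dyn}, we reduce this to an estimate in a set of
directions of positive measure. In Section \ref{sec:nondeg}, we obtain the
estimate for nondegenerate groups from the convex hull of the
differentials of the Busemann functions. The argument is modelled on the
Alexandrov--Bakelman--Pucci maximum principle. In Section \ref{sec:three},
we obtain it in dimension three by a degree argument. Section
\ref{sec:conj} constructs the conjugacy. Theorem \ref{thm:A} follows from
Propositions \ref{prop:three} and \ref{prop:conj}, and Theorem \ref{thm:B}
from Propositions \ref{prop:nondeg} and \ref{prop:conj}.

\section{Dynamics of admissible groups}\label{sec:dyn}
From now on, $\Gamma$ is an admissible group. For $\gamma\in\Gamma$, put
\[
 \beta_\gamma=\log\frac{\rho\circ\gamma}{\rho},\qquad
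 \eps_\gamma=\rho(\gamma0)=e^{\beta_\gamma(0)} .
\]
The function $\beta_\gamma$ is smooth on $B$, and
\begin{equation}\label{eq:cocycle}
 \beta_{\gamma g}=\beta_\gamma\circ g+\beta_g,\qquad
 |\det D\gamma|=e^{m\beta_\gamma}.
\end{equation}
On $S$, the normal derivative of $\gamma$ is $e^{\beta_\gamma}$, so the
Jacobian of $\gamma|_S$ is $e^{n\beta_\gamma/2}$. We write $a\lesssim b$
for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The constants
may depend on the parameter $\eta$ below. ``For large $\gamma$'' means
``for all but finitely many $\gamma$''.

We say $\Gamma$ is {\it uniformly quasiconformal} if the dilatations of
$D_z\gamma|_{T_zS}$ are bounded for $\gamma\in\Gamma$ and $z\in S$. This
section leads to a criterion for this property, Proposition
\ref{prop:criterion}.

\subsection{Contraction}
Put $Z=\{|w|\le1-\delta\}$ and $U(w)=\{u\in B\mid |u-w|\le\delta\}$.
By compactness, we can choose $\delta\in(0,1/4)$, $\lambda\in(0,1)$, and a
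finite set $\Sigma\subset\Gamma$ such that for any $w\in B\setminus Z$,
some $s\in\Sigma$ satisfies $\|Ds^{-1}\|\le\lambda$ on $U(sw)$.

Starting from $w_0=w$ and repeating this choice as long as
$w_{k-1}\notin Z$, we obtain the {\it itinerary} $w_k=s_kw_{k-1}$ of $w$.
We call $c=s_1^{-1}\cdots s_k^{-1}$ a {\it chain at $w_k$}. It maps
$U(w_k)$ into $U(w_0)$. The chain rule and induction on $j$ give
\begin{equation}\label{eq:chain}
 \|D^jc\|\le C_j\lambda^k,\qquad \|D^j\beta_c\|\le C_j
 \qquad\text{on }U(w_k)\quad(j\ge1).
\end{equation}
If $w_k\notin Z$, then $U(w_k)$ meets $S$, and the distance from $w$ to
$S$ is at most $\lambda^k\delta$. Thus the itinerary of an interior point
ends in $Z$. Hence $\Gamma$ acts cocompactly on $X$ and is finitely
generated. Let $|\gamma|$ be the word length for a generating set
containing $\Sigma$.

Let $q$ range over a compact subset of $X$. By properness, the itinerary
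of $\gamma q$ gives a factorization $\gamma=ch$, where $h$ lies in a fixed
finite set and $c$ is a chain at $hq$. In particular,
\begin{equation}\label{eq:interior}
 \|D_q\gamma\|\lesssim\lambda^{|\gamma|}.
\end{equation}
The proof of the next lemma is Karlsson's argument for the Floyd boundary
\cite{Kar}.

\begin{lemm}\label{lem:conv}
As $|\gamma|\to\infty$, the quantity
$\min\{|w-\gamma^{-1}0|,\,|\gamma w-\gamma0|\}$ tends to zero uniformly
in $w\in B$.
\end{lemm}
\begin{proof}
A geodesic in the Cayley graph has at most $2t+1$ vertices of length $t$.
Suppose that it stays at distance at least $R$ from the identity. By
\eqref{eq:interior}, its image under $g\mapsto g0$ then has diameter
$\lesssim\sum_{t\ge R}(2t+1)\lambda^t$.

We may assume that $w=gq$ with $q\in Z$. Put $R=|\gamma|/3$. If the
geodesic $[1,g]$ has a vertex $u$ within distance $R$ of $\gamma^{-1}$,
we apply the estimate to $[\gamma^{-1},u]$ and $[u,g]$. Together with
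\eqref{eq:interior}, it shows that $w$ is close to $\gamma^{-1}0$.
Otherwise we apply it to $\gamma[1,g]$, and $\gamma w$ is close to
$\gamma0$.
\end{proof}

Thus $\Gamma$ is a convergence group with limit set $S$. We use three
standard consequences \cite{Tu2}. The action on triples of distinct points
of $B$ is proper. The action on $S$ is minimal. For any $x,z\in S$, some
sequence satisfies $\gamma_i^{-1}0\to x$ and $\gamma_i0\to z$.

\begin{lemm}\label{lem:factor}
Fix $\eta>0$. If $|w-\gamma^{-1}0|\ge\eta$, then $\gamma=ch$, where $h$
lies in a finite set depending only on $\eta$, and $c$ is a chain at $hw$.
Consequently, at such points $w$,
\begin{equation}\label{eq:main}
 \|D^j\gamma\|\le C_{j,\eta}\lambda^{|\gamma|},\qquad
 \|D^j\beta_\gamma\|\le C_{j,\eta}\quad(j\ge1),\qquad
 e^{\beta_\gamma}\asymp\eps_\gamma .
\end{equation}
\end{lemm}
\begin{proof}
We may assume that $|w|\ge1/2$ and that $\gamma$ is large. Let $\Lambda$
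be a Lipschitz constant for the elements of $\Sigma$. By Lemma
\ref{lem:conv}, we have $|\gamma w-\gamma0|<\delta/2\Lambda$ and
$0\notin U(\gamma w)$. Follow the itinerary of $\gamma w$, and put
$h_k=s_k\cdots s_1\gamma$. Stop at the first $k$ such that $h_kw\in Z$ or
$|h_kw-h_k0|\ge\delta/2\Lambda$. This happens because chains contract and
$\gamma w\ne\gamma0$. At that time $|h_kw-h_k0|\le\delta/2$.

If $h_kw\in Z$, then $h_k0$ lies in a fixed compact subset of $X$.
Otherwise, note that $h_k\gamma^{-1}0\notin U(h_kw)$, since the chain
$\gamma h_k^{-1}$ maps $U(h_kw)$ into $U(\gamma w)$. So both the triple
$(0,w,\gamma^{-1}0)$ and its image under $h_k$ are uniformly separated.
In either case $h_k$ lies in a fixed finite set. The first two estimates
follow from \eqref{eq:chain}. The last follows by integrating
$d\beta_\gamma$ along the segment $[0,w]$.
\end{proof}

\subsection{Busemann functions and a conformal measure}
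For $0<\eta\le\delta$, define the {\it shadow}
\[
 O_\eta(\gamma)=\{x\in S\mid |\gamma x-\gamma0|>\eta\}.
\]
For large $\gamma$, it is a small set near $\gamma^{-1}0$. Any $x\in S$
lies in $O_\delta(s_k\cdots s_1)$ for all $k\ge1$ along its itinerary.
Hence it lies in infinitely many shadows.

\begin{lemm}\label{lem:busemann}
As $\gamma^{-1}0\to x\in S$, the function $\beta_\gamma-\beta_\gamma(0)$
converges locally in the $C^\infty$ topology to a function $\beta_x$ on
$B\setminus\{x\}$. It depends continuously on $x$, and
\begin{equation}\label{eq:equiv}
 \beta_x=\beta_{gx}\circ g+\beta_g+\mathrm{const}\qquad(g\in\Gamma).
\end{equation}
\end{lemm}
\begin{proof}
Let $K\subset B\setminus\{x\}$ be compact. Take a large $g$ with
$x\in O_\delta(g)$. Then $gK$ is close to $g0$. If $\gamma^{-1}0$ is close
enough to $x$, then $g\gamma^{-1}0$ is at distance at least $\delta/2$
from $gK$. By \eqref{eq:main}, each derivative of
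$\beta_\gamma-\beta_g=\beta_{\gamma g^{-1}}\circ g$ is
$O(\lambda^{|g|})$ on $K$. This proves convergence. The same $g$ works for
all points near $x$, which proves continuity. Formula \eqref{eq:equiv}
follows from \eqref{eq:cocycle}.
\end{proof}

We follow the construction of Patterson and Sullivan \cite{Su1}. Since
$\rho\asymp\eps_\gamma$ on $\gamma Z$, we have
$\sum_\gamma\eps_\gamma^{\,s}\asymp\int_X\rho^s\,d\vol$. So the series
converges for $s>n/2$ and diverges at $s=n/2$. Let $\nu$ be a weak limit,
as $s\downarrow n/2$, of the probability measures proportional to
$\sum_\gamma\eps_\gamma^{\,s}\,\mathrm{Dirac}(\gamma^{-1}0)$. It is
supported on $S$. By \eqref{eq:cocycle} and Lemma \ref{lem:busemann},
\[
 \nu(g^{-1}A)=\eps_g^{n/2}\int_Ae^{n\beta_x(g0)/2}\,d\nu(x).
\]
By minimality, $\nu$ has full support. Hence
\begin{equation}\label{eq:shadow}
 \nu(A)\asymp\eps_\gamma^{n/2}\,\nu(\gamma A)\quad
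 \text{for }A\subset O_\eta(\gamma),\qquad
 \nu(O_\eta(\gamma))\asymp\eps_\gamma^{n/2}.
\end{equation}

\begin{lemm}\label{lem:vitali}
For any $\eta$, there exists $\eta'$ with the following property. Any
family of shadows $O_\eta(\gamma)$ has a disjoint subfamily whose
enlargements $O_{\eta'}(\gamma)$ cover the union of the family.
\end{lemm}
\begin{proof}
We select shadows in decreasing order of $\eps_\gamma$, as in Vitali's
lemma. It suffices to show that
$O_\eta(\gamma')\subset O_{\eta'}(\gamma)$ if
$\eps_{\gamma'}\le\eps_\gamma$ and some $x$ lies in
$O_\eta(\gamma)\cap O_\eta(\gamma')$.

Suppose that $y\in O_\eta(\gamma')$ and that $|\gamma y-\gamma0|$ is very
small. The element $g=\gamma'\gamma^{-1}$ separates $\gamma y$ from
$\gamma0$. So $g$ is large and $g^{-1}0$ is close to $\gamma0$. Then
$\gamma'x=g\gamma x$ is close to $g0$, and $|\gamma'0-g0|\ge\eta/2$.
Applying \eqref{eq:main} to $g^{-1}$ at $\gamma'0$, we get
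$\eps_\gamma/\eps_{\gamma'}\asymp\eps_{g^{-1}}$. This is small, a
contradiction.
\end{proof}

In particular, suppose that $A$ is contained in an open set $W\subset S$.
Then $A$ is covered by shadows $O_{\delta'}(\gamma)$ with arbitrarily
large $\gamma$ and
\begin{equation}\label{eq:cover}
 \sum\eps_\gamma^{n/2}\lesssim\nu(W).
\end{equation}

\begin{lemm}\label{lem:zoom}
If $\nu(E)>0$, there exist $z\in S$ and a sequence $\gamma_i$ such that
$\gamma_i0\to z$ and $\nu(A\setminus\gamma_iE)\to0$ for any compact set
$A\subset S\setminus\{z\}$.
\end{lemm}
\begin{proof}
Fix $\eta$, and take an open set $W\supset E$ with $\nu(W\setminus E)$
small. Cover $E$ by shadows $O_\eta(\gamma)\subset W$ with $\gamma$ large.
By Lemma \ref{lem:vitali} and \eqref{eq:shadow}, a disjoint subfamily has
total measure $\gtrsim\nu(E)$. For one of its members, the ratio
$\nu(O_\eta(\gamma)\setminus E)/\eps_\gamma^{n/2}$ is therefore as small
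as we like. Let $\eta\to0$, take a subsequence, and use
\eqref{eq:shadow}.
\end{proof}

\subsection{A criterion for quasiconformality}
\begin{prop}\label{prop:criterion}
Let $q\in B$, and let $E\subset S\setminus\{q\}$ be a compact set with
$\nu(E)>0$. Suppose that $\|D_q\gamma\|\lesssim\sqrt{\eps_\gamma}$ for
all large $\gamma$ such that $O_\delta(\gamma)$ meets $E$. Then $\Gamma$
is uniformly quasiconformal.
\end{prop}
\begin{proof}
Take $\gamma_i$ and $z$ from Lemma \ref{lem:zoom}, and fix $g\in\Gamma$.
The non-empty open set $\{x\mid|gx-gz|>2\delta\}$ meets $\gamma_iE$ for
large $i$. Hence $O_\delta(g\gamma_i)$ meets $E$. The same holds for
$O_\delta(\gamma_i)$. In particular, \eqref{eq:main} applies to both
elements at $q$.

Put $w=\gamma_iq$, $L=D_q\gamma_i$, and $\eps=\eps_{\gamma_i}$. We have
\[
 \|L\|\lesssim\eps^{1/2},\qquad |\det L|\asymp\eps^{n/2+1},\qquad
 |L^*d\rho_w|=|d_q(\rho e^{\beta_{\gamma_i}})|\lesssim\eps .
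\]
So the restriction of $L$ to $L^{-1}(\ker d\rho_w)$ has determinant
$\gtrsim\eps^{n/2}$. It follows that $|L^{-1}v|\lesssim\eps^{-1/2}|v|$ for
$v\in\ker d\rho_w$. Therefore
\[
 |D_wg(v)|=|D_q(g\gamma_i)L^{-1}v|
 \lesssim(\eps_{g\gamma_i}/\eps_{\gamma_i})^{1/2}|v| .
\]
In the limit, $\|D_zg|_{T_zS}\|\le Ce^{\beta_g(z)/2}$, with $C$
independent of $g$. The Jacobian of $g|_S$ is $e^{n\beta_g/2}$. So the
dilatations of all elements at $z$ are bounded. By the chain rule, they
are uniformly bounded on the orbit of $z$, which is dense in $S$.
\end{proof}

\section{Nondegenerate groups}\label{sec:nondeg}
In this section, we prove the following.

\begin{prop}\label{prop:nondeg}
A nondegenerate admissible group is uniformly quasiconformal.
\end{prop}

First, nondegeneracy is equivalent to
\begin{equation}\label{eq:nondeg}
 \sup_{x\ne z}d_z\beta_x(v)=+\infty\qquad(z\in S,\ 0\ne v\in T_zS).
\end{equation}
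Indeed, if $\|D_z\gamma\|\le1$ and $x=\gamma^{-1}(-\gamma z)$, then
$d_z\beta_x-d_z\beta_\gamma$ is bounded by \eqref{eq:equiv}. The converse
follows from \eqref{eq:main} and Lemma \ref{lem:busemann}. For a lattice
we have $\beta_x(q)=-2\log(1-x\cdot q)$, so \eqref{eq:nondeg} holds.

Put $\xi_x=d_0\beta_x$ for $x\in S$.

\begin{lemm}\label{lem:spread}
Fix $\eta$. There exist $c,C>0$ such that for any large $\gamma$, any
$x\in O_\eta(\gamma)$, and any $W\in\RR^{n+1}$, some $y\in S$ satisfies
\[
 \la\xi_y-\xi_x,W\ra\ge c\,|D_0\gamma(W)|-C\eps_\gamma|W| .
\]
\end{lemm}
\begin{proof}
Put $w=\gamma0$ and $L=D_0\gamma$. By \eqref{eq:equiv},
\[
 \la\xi_y-\xi_x,W\ra=d_w(\beta_{\gamma y}-\beta_{\gamma x})(LW).
\]
Consider $z,x'\in S$ with $|x'-z|\ge\eta/2$ and a unit vector
$v\in T_zS$. By \eqref{eq:nondeg} and compactness, there is $y'$,
uniformly far from $z$, such that $d_z(\beta_{y'}-\beta_{x'})(v)\ge2$.
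By continuity, the value is at least $1$ if we replace $z$ by a nearby
point on the same radius. Apply this to $z=w/|w|$, $x'=\gamma x$, and the
direction of the component of $LW$ orthogonal to $w$. The radial
component of $LW$ has size
$\asymp|d\rho_w(LW)|=\eps_\gamma|d_0\beta_\gamma(W)|
\lesssim\eps_\gamma|W|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nondeg}]
The function $\sigma(Y)=\max_x\la\xi_x,Y\ra$ is convex and Lipschitz. By
Alexandrov's theorem \cite[Section 6.4]{EG}, it has a second order
expansion almost everywhere. So there exist $M>0$ and a subset $\cY$ of
the unit ball, of positive volume, with the following property. For
$Y\in\cY$, a maximizing point $x=x(Y)$ satisfies
$\sigma(Y+W)\le\sigma(Y)+\la\xi_x,W\ra+M|W|^2$ for all $W$. That is,
\begin{equation}\label{eq:touch}
 \la\xi_y-\xi_x,Y+W\ra\le M|W|^2\qquad(y\in S,\ W\in\RR^{n+1}).
\end{equation}

Suppose that $x(Y)\in O_\eta(\gamma)$ with $\gamma$ large. Put
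$L=D_0\gamma$ and $\eps=\eps_\gamma$. Lemma \ref{lem:spread} and
\eqref{eq:touch} give
\[
 |L(Y+W)|\lesssim|W|^2+\eps(1+|W|).
\]
Taking $W=0$, and then $|W|=\sqrt\eps$, we obtain
\begin{equation}\label{eq:round}
 |LY|\lesssim\eps,\qquad\|L\|\lesssim\sqrt\eps .
\end{equation}
Let $E$ be the closure of $\{x(Y)\mid Y\in\cY\}$. Shadows are open, so the
second inequality is the estimate required in Proposition
\ref{prop:criterion} for $q=0$.

It remains to show that $\nu(E)>0$. The first inequality in
\eqref{eq:round} confines $Y$ to an ellipsoid depending only on $\gamma$.
Its volume is
\[
 \lesssim\eps^{n+1}/|\det L|=\eps^{n/2}.
\]
For any open set $W\supset E$, the covering \eqref{eq:cover} shows that
the volume of $\cY$ is $\lesssim\nu(W)$. Hence $\nu(E)>0$.
\end{proof}

\begin{rema}\label{rem:m}
The proof of \eqref{eq:round} does not use the invariant volume. Together
with $|L^*d\rho|\lesssim\eps$, it gives $|\det L|\lesssim\eps^{n/2+1}$ for
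infinitely many $\gamma$. Hence a proper, expanding, and nondegenerate
group cannot preserve $\rho^{-m'}dq$ with $m'<n/2+1$.
\end{rema}

\section{Actions on the three-dimensional ball}\label{sec:three}
Here we remove the nondegeneracy assumption when $n=2$.

\begin{prop}\label{prop:three}
If $n=2$, any admissible group is uniformly quasiconformal.
\end{prop}

The orientation preserving subgroup is admissible, because the expansion
along an itinerary becomes arbitrarily strong. So we may assume that
$\Gamma$ preserves the orientation.

In Subsection \ref{sec:pencil}, we construct a pencil of equivariant maps
from punctured spheres to planes. They shrink area exactly as fast as
$\nu$ shrinks shadows. In Subsection \ref{sec:degree}, we deduce that they
have no overlaps. A related use of a critical dimension to bound the
multiplicity of a map appears in \cite{BK}. In Subsection
\ref{sec:monotone}, we derive a monotonicity property, which implies the
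criterion.

\subsection{A pencil of maps}\label{sec:pencil}
Fix a smooth vector field $V$ on $B$ which is radial and satisfies
$d\rho(V)=1$ on $\{|q|\ge1/2\}$. Put
\[
 V_\gamma(q)=e^{\beta_\gamma(q)}(D_q\gamma)^{-1}V(\gamma q),\qquad
 r_x=\rho\,e^{\beta_x}.
\]

\begin{lemm}\label{lem:Y}
The vectors $V_\gamma(q)$ are bounded for $|q-\gamma^{-1}0|\ge\eta$. As
$\gamma^{-1}0\to x$, they converge to a vector $Y_x(q)$, which is
continuous in $(x,q)$ for $q\ne x$. Moreover,
\begin{equation}\label{eq:Y}
 dr_x(Y_x)=e^{\beta_x},\qquad
 Y_x(q)=e^{\beta_g(q)}(D_qg)^{-1}Y_{gx}(gq).
\end{equation}
\end{lemm}
\begin{proof}
Put $L=D_qg$ and $w=gq$. Suppose that $|w|\ge1/2$ and that $d_q\beta_g$ is
bounded. We identify covectors with vectors. Any $u\in\ker d\rho_w$ has
the form $d\rho_w\times p$, and
$L^{-1}u=(L^*d\rho_w\times L^*p)/\det L$. Since
$|L^*d\rho_w|\lesssim e^{\beta_g(q)}$ and $\det L=e^{2\beta_g(q)}$,
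\begin{equation}\label{eq:cofactor}
 e^{\beta_g(q)}|L^{-1}u|\lesssim\|L\|\,|u|\qquad(u\in\ker d\rho_w).
\end{equation}
Suppose also that $|g'w|\ge1/2$ and that $V_{g'}(w)$ and
$d_w\beta_{g'}$ are bounded. Then
$d\rho(V_{g'}(w))=1-\rho(w)\,d\beta_{g'}(V_{g'}(w))$, and
$\rho(w)\le e^{\beta_g(q)}$. We apply \eqref{eq:cofactor} to the
component of $V_{g'}(w)-V(w)$ in $\ker d\rho_w$, and get
\[
 |V_{g'g}(q)-V_g(q)|\lesssim\|D_qg\|+e^{\beta_g(q)}|V_g(q)| .
\]
Use this for the successive factors of the chain in Lemma
\ref{lem:factor}. Both coefficients on the right decay exponentially, so
$V_\gamma(q)$ is bounded. Next use it with $g'=\gamma g^{-1}$, as in the
proof of Lemma \ref{lem:busemann}. This gives convergence and continuity.
The identities \eqref{eq:Y} are limits of those for $V_\gamma$.
\end{proof}

We orient $S$ in the usual way, but we orient the planes $T_zS$ by the
{\it inward} normal. Let $J$ be the rotation by $\pi/2$ in $T_zS$. For
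distinct $x,z\in S$, let $\Psi_z(x)\in T_zS$ be the gradient of
$\beta_x|_S$ at $z$, and put
\[
 \Theta_z(x)=Y_x(z)-V(z)\in T_zS,\qquad
 \Xi^\phi_z=\cos\phi\;\Psi_z+\sin\phi\;J\Theta_z .
\]
The matrix $A=D_z\gamma|_{T_zS}$ satisfies $\det A=e^{\beta_\gamma(z)}$
and $(\det A)A^{-1}=J^{-1}A^*J$. By \eqref{eq:equiv} and \eqref{eq:Y},
every member of the pencil therefore satisfies
\begin{equation}\label{eq:pencil}
 \Xi^\phi_z=A^*\circ\Xi^\phi_{\gamma z}\circ\gamma+\mathrm{const}.
\end{equation}

\subsection{Positivity of the degree}\label{sec:degree}
We write $\deg(f,D,y)$ for the Brouwer degree. Here $D$ is open and
relatively compact in the domain of $f$, and $y\notin f(\partial D)$. We
denote area by $|\cdot|$. We call a member $\Xi$ of the pencil
{\it positive} if the following hold for every $z\in S$.
\begin{enumerate}
\item[(a)] $\deg(\Xi_z,D,y)\ge0$ for all $D$ and $y$.
\item[(b)] $\deg(\Xi_z,D,y)>0$ for some $D$ and $y$.
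\item[(c)] If $D$ and $D'$ are disjoint, then $\deg(\Xi_z,D,y)$ and
 $\deg(\Xi_z,D',y)$ are not both positive.
\end{enumerate}

Let $f$ be a continuous map from an open subset of $S$ to a sphere or a
plane. We say $f$ is {\it modelled on} $\Xi$ if the following holds for
any $\eta$ and any compact subset of its domain. For large $\gamma$ such
that $O_\eta(\gamma)$ meets the compact set, we have
\[
 f=\pi_\gamma\circ f_\gamma\circ\gamma\qquad\text{on }O_\eta(\gamma).
\]
Here $f_\gamma$ takes values in a plane disc of bounded radius, and
$\pi_\gamma$ is an orientation preserving embedding of that disc with
Jacobian $\asymp\eps_\gamma$. We also require that $f_\gamma\to\Xi_z$
uniformly when $\gamma0\to z$.

By \eqref{eq:pencil}, each $\Xi_z$ is modelled on $\Xi$. By
\eqref{eq:cover}, any map modelled on $\Xi$ satisfies
\begin{equation}\label{eq:area}
 |f(A)|\lesssim\nu(A)
\end{equation}
for Borel subsets $A$ of a compact subset of its domain.

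\begin{lemm}\label{lem:positive}
If a map $f$ modelled on $\Xi$ has $\deg(f,D,y)>0$ for some $D$ and $y$,
then $\Xi$ is positive.
\end{lemm}
\begin{proof}
Applying \eqref{eq:area} to fine partitions, we see that almost all fibres
of $f|_D$ are finite. So for a set of values of positive area, some
preimage is isolated in its fibre and has positive local degree. Each such
preimage is the only point of its fibre in some disc from a fixed
countable basis. Hence we can find a relatively compact Borel set $E$ of
such points on which $f$ is injective and $|f(E)|>0$. The measure
$A\mapsto|f(A\cap E)|$ is absolutely continuous with respect to $\nu$.
After shrinking $E$, we have $\nu(E)>0$ and $|f(A)|\gtrsim\nu(A)$ for
$A\subset E$.

Take $\gamma_i$ and $z$ from Lemma \ref{lem:zoom}. Put
$f_i=f_{\gamma_i}$ and $E_i=\gamma_iE$. Let $D$ now be any open set which
is relatively compact in $S\setminus\{z\}$. By \eqref{eq:shadow} and
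\eqref{eq:area},
\[
 |f_i(\overline D\setminus E_i)|\to0,\qquad
 |f_i(D\cap E_i)|\gtrsim\nu(D\cap E_i).
\]
A value outside $f_i(\overline D\setminus E_i)$ has at most one preimage
in $\overline D$, and the local degree there is positive. Near any
$y\notin\Xi_z(\partial D)$, the degrees of $f_i$ and $\Xi_z$ agree for
large $i$. This proves (a) and (c) at $z$.

Take a non-empty $D$ with $\nu(\partial D)=0$. The compact set
$\Xi_z(\partial D)$ has zero area. The set where $\deg(f_i,D,\cdot)>0$ has
area bounded below, so it is not contained in a small neighbourhood of
$\Xi_z(\partial D)$. This proves (b) at $z$.

Conditions (a) and (c) are closed in $z$, and (b) is open. All three are
$\Gamma$-invariant. By minimality, they hold everywhere.
\end{proof}

\begin{lemm}\label{lem:two}
$\Psi$ and $J\Theta$ are positive.
\end{lemm}
\begin{proof}
Write $[v]=v/|v|$, and put $f(x)=[d_0r_x]$ and $f'(x)=[Y_x(0)]$. By
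\eqref{eq:Y}, $dr_x$ never vanishes. The homotopy $[d_{-tx}r_x]$, for
$0\le t\le1$, joins $f$ to the identity of $S$. Since
$d_0r_x(Y_x(0))=1$, the map $f'$ is homotopic to $f$. So both maps have
degree one.

Put $w=\gamma0$, $L=D_0\gamma$, and $\eps=\eps_\gamma$. For
$x\in O_\eta(\gamma)$,
\[
 d_0r_x=L^*(\eps^{-1}d\rho_w+d_w\beta_{\gamma x}),\qquad
 Y_x(0)=\eps L^{-1}Y_{\gamma x}(w).
\]
On the plane $w^\perp$, define
\[
 \pi_\gamma(p)=[d_0\beta_\gamma+L^*p],\qquad
 \pi'_\gamma(u)=[V_\gamma(0)+\eps L^{-1}u].
\]
The vectors $d_0\beta_\gamma=\eps^{-1}L^*d\rho_w$ and $V_\gamma(0)$ are
bounded and have pairing one, so their norms are $\asymp1$. For bounded
$p$ and $u$, the second summands tend to zero by \eqref{eq:interior} and
\eqref{eq:cofactor}. Since $\det L=\eps^2$, both maps are orientation
preserving embeddings with Jacobian $\asymp\eps$.

The displayed formulas give $f=\pi_\gamma\circ f_\gamma\circ\gamma$ and
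$f'=\pi'_\gamma\circ f'_\gamma\circ\gamma$. Here $f_\gamma$ and
$f'_\gamma$ are the components of $d_w\beta_{(\cdot)}$ and
$Y_{(\cdot)}(w)$ in $w^\perp$, multiplied by $1+O(\eps)$. They converge to
$\Psi_z$ and $\Theta_z$ as $w\to z$. Thus $f$ is modelled on $\Psi$ and,
after a rotation, $f'$ is modelled on $J\Theta$.
\end{proof}

\begin{lemm}\label{lem:all}
Every $\Xi^\phi$ is positive.
\end{lemm}
\begin{proof}
Take $z=(0,0,-1)$, and put
\[
 D_t=\{x\in S\mid x_3>t\},\qquad C_t=\{o\in X\mid o_3=t\}.
\]
We claim that for almost every $t\in(-1,1)$,
\begin{equation}\label{eq:signed}
 \int\deg(\Xi^\phi_z,D_t,y)\,dy
 =\cos^2\phi\int\deg(\Psi_z,D_t,y)\,dy
 +\sin^2\phi\int\deg(\Theta_z,D_t,y)\,dy .
\end{equation}
For $t$ near $-1$, both integrals on the right are positive, by Lemma
\ref{lem:two} and the additivity of the degree. So the claim and Lemma
\ref{lem:positive}, applied to $f=\Xi_z^\phi$, finish the proof.

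Choose a smooth function $\chi\ge0$ with compact support in $X$ such that
$\sum_\gamma\chi(\gamma o)=1$. For $o\in X$, put
\[
 \xi^z(o)=\sum_\gamma\chi(\gamma o)\,d_z\beta_\gamma,\qquad
 Y^z(o)=\sum_\gamma\chi(\gamma o)\,V_\gamma(z).
\]
Their components tangent to $S$ are smooth maps
$\tilde\Psi,\tilde\Theta:X\to T_zS$. These extend continuously to
$S\setminus\{z\}$ with boundary values $\Psi_z$ and $\Theta_z$. Define
$\tilde\Xi^\phi$ accordingly, and consider the one-form
\[
 \alpha^z=\la d\xi^z,Y^z\ra
 =d\la\xi^z,V(z)\ra+\la d\tilde\Psi,\tilde\Theta\ra
\]
on $X$. If $\omega$ is the area form of $T_zS$, a direct computation gives
\begin{equation}\label{eq:forms}
 (\tilde\Xi^\phi)^*\omega=\cos^2\phi\;\tilde\Psi^*\omega
 +\sin^2\phi\;\tilde\Theta^*\omega-\sin\phi\cos\phi\;d\alpha^z .
\end{equation}

The definitions imply
\[
 \xi^z=d_z\beta_\gamma+(D_z\gamma)^*(\xi^{\gamma z}\circ\gamma),\qquad
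 Y^z=e^{\beta_\gamma(z)}(D_z\gamma)^{-1}(Y^{\gamma z}\circ\gamma).
\]
So $\alpha^z$ and each form in \eqref{eq:forms} equal
$e^{\beta_\gamma(z)}$ times the pull-back by $\gamma$ of the corresponding
form for $\gamma z$. Fix a $\Gamma$-invariant Riemannian metric on $X$.
If $\gamma^{-1}Z$ meets $\{o_3\ge t_0\}$, where $t_0>-1$ is fixed, then all
these forms are $O(\eps_\gamma)$ on $\gamma^{-1}Z$.

By the coarea formula and \eqref{eq:interior},
\[
 \int\mathrm{area}(C_t\cap\gamma^{-1}Z)\,dt\lesssim\lambda^{|\gamma|}
 \lesssim\eps_\gamma^{\,\kappa}
\]
for some $\kappa>0$, since $\eps_\gamma\ge e^{-C|\gamma|}$. The series
$\sum\eps_\gamma^{1+\kappa}$ converges. Hence, for almost every $t$, the
norms of all these forms are integrable on $C_t$.

The surface $C_t$ is complete. Using Stokes' theorem with cut-off
functions of bounded gradient, we get $\int_{C_t}d\alpha^z=0$. For almost
every $t$ we also have $\nu(\partial D_t)=0$, so that
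$\Xi^\phi_z(\partial D_t)$ has zero area by \eqref{eq:area}. Orient $C_t$
so that its boundary is that of $D_t$. The area formula then identifies
$\int_{C_t}(\tilde\Xi^\phi)^*\omega$ with the left side of
\eqref{eq:signed}. Integrating \eqref{eq:forms} proves the claim.
\end{proof}

\subsection{Monotonicity}\label{sec:monotone}
Fix $z\in S$. We call $x\ne z$ {\it generic} if the following holds for
any non-empty open set $\mathcal U$ of pairs of distinct points of $S$:
there are elements $\gamma$, with $\gamma^{-1}0$ arbitrarily close to $x$,
such that $(\gamma x,\gamma z)\in\mathcal U$. By the consequences of Lemma
\ref{lem:conv} and Baire's theorem, generic points are dense. Put
\[
 \kappa_z(x,y)=\la\Psi_z(x)-\Psi_z(y),\,\Theta_z(x)-\Theta_z(y)\ra .
\]

\begin{lemm}\label{lem:monotone}
Let $x$ be generic. For any $\phi$, there are arbitrarily small
neighbourhoods $D$ of $x$ with $\deg(\Xi^\phi_z,D,\Xi^\phi_z(x))>0$.
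Moreover, there is a sign $\tau$, depending only on $z$, such that
$\tau\kappa_z(x,y)>0$ for all $y\ne x,z$.
\end{lemm}
\begin{proof}
Write $\Xi=\Xi^\phi$. By (b), there exist $z'$, $D'$, and $x'\in D'$ with
$\deg(\Xi_{z'},D',\Xi_{z'}(x'))>0$. This persists for $(x',z')$ in an open
set $\mathcal U$. Take $\gamma$ as in the definition of a generic point.
Since $\gamma0$ is close to $\gamma z$, the set $D=\gamma^{-1}D'$ is
small. By \eqref{eq:pencil}, it has the required property.

Suppose that $\Xi_z(y)=\Xi_z(x)$ with $y\ne x$. Take $D$ as above with
$y\notin\overline D$. If $y'$ is a generic point close to $y$, then
$\deg(\Xi_z,D,\Xi_z(y'))>0$. The same holds for a small neighbourhood of
$y'$, which contradicts (c).

Thus no member of the pencil identifies $x$ and $y$. This means that
$\Psi_z(x)-\Psi_z(y)$ and $J(\Theta_z(x)-\Theta_z(y))$ are linearly
independent, that is, $\kappa_z(x,y)\ne0$. Since $S\setminus\{x,z\}$ is
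connected, the sign does not depend on $y$. Since $\kappa_z$ is symmetric,
it does not depend on the generic point $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Fix $z_0\in S$, and let $\tau$ be its sign. By continuity,
$\tau\kappa_{z_0}\ge0$ everywhere. Following Minty's parametrization of
monotone maps \cite{Mi}, put $P=\Psi_{z_0}+\tau\Theta_{z_0}$. Let $H$ be
the closed hemisphere opposite to $z_0$. We consider only large $\gamma$
such that $O_\delta(\gamma)$ meets $H$, and put
$A_\gamma=D_{z_0}\gamma|_{T_{z_0}S}$.

We claim that $P(O_\delta(\gamma))$ contains an open disc of radius
$\gtrsim\|A_\gamma\|$. By Lemma \ref{lem:monotone} and compactness, there
is a finite list of pairs $(x,D)$, with $x\in D$, such that for any
$z\in S$ one of them has the following properties:
\begin{itemize}
\item $D$ lies within distance $1/2$ of $-z$,
\item $\deg(\Psi_z,D,\Psi_z(x))>0$, and
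\item $|\kappa_z(x,\cdot)|\gtrsim1$ on $\partial D$.
\end{itemize}
Take the pair for $z=\gamma z_0$. Then
$\gamma^{-1}D\subset O_\delta(\gamma)$. Let $\Delta\Psi$ and
$\Delta\Theta$ be the increments of $\Psi_{z_0}$ and $\Theta_{z_0}$ from
$\gamma^{-1}x$ to a point of $\gamma^{-1}(\partial D)$. By
\eqref{eq:pencil}, we have $\Delta\Psi=A_\gamma^*p$ and
$J\Delta\Theta=A_\gamma^*p'$, where $p$ and $p'$ are bounded and
$|\det(p,p')|\gtrsim1$. Hence
$|\Delta\Psi|+|\Delta\Theta|\gtrsim\|A_\gamma\|$.

Since $\tau\la\Delta\Psi,\Delta\Theta\ra\ge0$, the vector
$\Delta\Psi+t\tau\Delta\Theta$ does not vanish for $0\le t\le1$. At $t=1$
its norm is $\gtrsim\|A_\gamma\|$. So $P|_{\gamma^{-1}D}$ has positive
degree on a disc of that radius, and the claim follows.

Disjoint shadows give disjoint discs. Otherwise, a generic point $x$ of
one shadow and a point $y$ of the other would satisfy $P(x)=P(y)$. This
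implies $\tau\kappa_{z_0}(x,y)\le0$, contrary to Lemma \ref{lem:monotone}.
The map $P$ is bounded near $H$. Therefore
\[
 \sum\|A_\gamma\|^2\lesssim1
\]
for any disjoint family of these shadows. By Lemma \ref{lem:vitali} and
\eqref{eq:shadow}, the union of the shadows with
$\|A_\gamma\|^2>K\eps_\gamma$ has measure $\lesssim1/K$. For large $K$,
its complement $E$ in $H$ is compact and has positive measure.

Finally, $V_\gamma(z_0)$ is bounded, satisfies $d\rho(V_\gamma(z_0))=1$,
and is mapped by $D_{z_0}\gamma$ to a vector of norm $\asymp\eps_\gamma$.
So $\|D_{z_0}\gamma\|\lesssim\|A_\gamma\|+\eps_\gamma$, and Proposition
\ref{prop:criterion} applies with $q=z_0$.
\end{proof}

\section{Construction of the conjugacy}\label{sec:conj}
We return to arbitrary $n\ge2$. The following proposition completes the
proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\begin{prop}\label{prop:conj}
A uniformly quasiconformal admissible group is conjugate to a cocompact
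lattice of $\PO(1,n+1)$ by a $C^\infty$ diffeomorphism of $B$.
\end{prop}

\subsection{Conjugacy on the boundary}
We use Tukia's theorem \cite[Theorem G]{Tu}: a uniformly quasiconformal
group of the $n$-sphere, $n\ge2$, for which every point is a conical limit
point, is quasiconformally conjugate to a M\"obius group. Every point of
$S$ lies in infinitely many shadows, so it is conical. Hence there is a
quasiconformal map $f$ such that $\hat\gamma=f\gamma f^{-1}$ is M\"obius
for all $\gamma\in\Gamma$. The resulting discrete M\"obius group is a
cocompact lattice, since all points of the sphere are conical.

\begin{lemm}
The map $f$ is a $C^\infty$ diffeomorphism.
\end{lemm}
\begin{proof}
Take a point $z_0$ at which $f$ has an invertible derivative. Let $z_k$ be
its itinerary, and let $c_k$ be the corresponding chains, restricted to
$S\cap U(z_k)$. By quasiconformality and \eqref{eq:chain}, all singular
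values of $Dc_k$ on this set are comparable to one number $t_k$. The same
holds for any part of the chain. Induction with the chain rule then gives
$\|D^jc_k\|\le C_jt_k$.

We use a chart centred at $z_0$ and a stereographic chart centred at
$f(z_0)$. Along a subsequence, $c_k/t_k$ converges in the $C^\infty$
topology to a local diffeomorphism $\psi$, and
\[
 (\hat c_k/t_k)\circ f=(f\circ c_k)/t_k\longrightarrow Df(z_0)\circ\psi
\]
uniformly on an open set. So the M\"obius maps $\hat c_k/t_k$ converge to
a M\"obius map. It follows that $f$ is a $C^\infty$ local diffeomorphism
on this open set. By equivariance and minimality, it is one everywhere.
\end{proof}

\subsection{Extension to the ball}
We identify $S$ with the round sphere by $f$. Let $j_\gamma$ be the
conformal factor of $\gamma$. Let $\hat x=(1,f(x))$ be the null vector
over $x$ in the Minkowski space $\RR^{1,n+1}$, with signature
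$(+,-,\dots,-)$. The element $\hat\gamma$ acts linearly, and
$\hat\gamma\hat x=j_\gamma(x)^{-1}\widehat{\gamma x}$.

Comparing Jacobians, we find a smooth function $u>0$ on $S$ such that
$e^{\beta_\gamma/2}=j_\gamma\cdot(u\circ\gamma)/u$. Put
$b(z)=u(z)\hat z$, so that
$\hat\gamma b(z)=e^{-\beta_\gamma(z)/2}b(\gamma z)$. Pair this identity
with $(1,0,\dots,0)$, and let $\gamma^{-1}0\to x$. We obtain
$e^{-\beta_x(z)/2}=k(x)\la\hat x,b(z)\ra$ for $z\in S\setminus\{x\}$,
where $k>0$ is continuous. Put
\[
 \varphi_q(x)=e^{-\beta_x(q)/2}/k(x)\qquad(q\in B,\ x\in S,\ x\ne q).
\]
Then
\begin{equation}\label{eq:phi}
 \varphi_q=e^{-\beta_\gamma(q)/2}\,j_\gamma^{-1}\,
 \varphi_{\gamma q}\circ\gamma .
\end{equation}
Indeed, the ratio of the two sides does not depend on $q$ by
\eqref{eq:equiv}, and it equals one for $q\in S$.

\begin{lemm}
For any $q\in X$, there is a vector $\Phi(q)\in\RR^{1,n+1}$ such that
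$\varphi_q(x)=\la\hat x,\Phi(q)\ra$.
\end{lemm}
\begin{proof}
Let $\cD$ be the trace-free Hessian of the round sphere, acting on
distributions. Recall that its kernel consists of the functions
$\la\hat x,v\ra$, and that it is conformally covariant. So
\eqref{eq:phi} gives
\begin{equation}\label{eq:D}
 \cD\varphi_q=e^{-\beta_\gamma(q)/2}\,j_\gamma^{-1}\,
 \gamma^*\cD\varphi_{\gamma q}.
\end{equation}
Let $q'$ be close to $S$, and put $z=q'/|q'|$. Since $\cD\varphi_z=0$,
Taylor's formula in $q'$ gives
\begin{equation}\label{eq:T}
 \cD\varphi_{q'}=\rho(q')\,T_z+O(\rho(q')^2)
\end{equation}
as distributions away from $z$. Here $T_z$ depends continuously on $z$,
and the error is uniform on any bounded family of test tensors supported
away from $z$.

Fix $q\in X$. On $O_\eta(\gamma)$ we have
$j_\gamma\asymp\eps_\gamma^{-1/2}$. This follows from \eqref{eq:main} and
the identity $|\gamma x-\gamma y|^2=j_\gamma(x)j_\gamma(y)|x-y|^2$ for the
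round chordal distance, with $y$ far from $x$. So the operator on the
right of \eqref{eq:D} multiplies norms there by $\asymp\eps_\gamma^{-1}$.

Given $x\in S$ and a small $t>0$, choose $\gamma$ along the itinerary of
$x$ such that $\eps_\gamma\asymp t^2$ and the $t$-ball around $x$ lies in
$O_{\delta/2}(\gamma)$. Then $\rho(\gamma q)\asymp t^2$. By \eqref{eq:D}
and \eqref{eq:T}, the mollification of $\cD\varphi_q$ at scale $t$ is
bounded uniformly in $x$ and $t$. It is $O(t^2)$ if $T=0$. Thus
$\cD\varphi_q\in L^\infty$, and it suffices to prove that $T=0$.

Take $q=0$ in \eqref{eq:D}, and let $\gamma0\to z$. This shows that $T_z$
is a locally bounded tensor field on $S\setminus\{z\}$. By \eqref{eq:D}
again, $\tilde T_z=u(z)T_z$ satisfies
\[
 \tilde T_z=j_\gamma(z)\,j_\gamma^{-1}\,\gamma^*\tilde T_{\gamma z}.
\]
So $\tilde T$ is an invariant measurable section of a homogeneous vector
bundle over the space of pairs $(x,z)$. This space is $G/MA$, where
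$G=\mathrm{SO}_0(1,n+1)$, $M=\mathrm{SO}(n)$, and $A$ is the group of
dilations.

A dilation fixing $x$ and $z$ acts on the fibre by $j(z)j(x)=1$. The group
$M$ acts by its representation on trace-free symmetric tensors, which has
no non-zero fixed vector. Hence $\tilde T$ defines an $A$-invariant and
$M$-equivariant function on $(\hat\Gamma\cap G)\backslash G$. By Moore's
ergodicity theorem \cite{Mo}, it is constant, and therefore zero.
\end{proof}

Now we finish the proof of Proposition \ref{prop:conj}. Put $\Phi=b$ on
$S$. Near any point of $B$, we can recover $\Phi(q)$ linearly from $n+2$
values $\varphi_q(x_i)$, with the points $x_i$ fixed and away from $q$. So
$\Phi$ is smooth on $B$. By \eqref{eq:phi},
\[
 \hat\gamma\,\Phi(q)=e^{-\beta_\gamma(q)/2}\,\Phi(\gamma q).
\]
For $q\in X$, the function $\varphi_q$ is positive, so $\Phi(q)$ is
timelike. Hence the projectivization $F$ of $\Phi$ is a smooth equivariant
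map from $B$ to the closed Klein ball. It maps $X$ into the interior and
equals $f$ on $S$.

The positive function $\la\Phi,\Phi\ra/\rho$ on $X$ is
$\Gamma$-invariant, so it is bounded below. Therefore the derivative of
$F$ is invertible along $S$. Every orbit in $X$ accumulates on $S$, so the
derivative is invertible everywhere. Thus $F$ is a covering of the ball,
and hence a diffeomorphism. \qed

\end{document}
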